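\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Apolar}{Apolar}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\brr}{br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Gor}{\mathcal{H}ilb^{Gor}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\KK{{\mathbb K}}
\def\kk{{\Bbbk}}
\def\cA{{\mathcal A}}
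\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}

\title{Counting the components of cactus varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $d$, the secant variety $\sigma_r(\nu_d(\PP^n))$ is one irreducible component of the cactus variety $\kappa_r(\nu_d(\PP^n))$. For $r=14$ there is at most one other component, and its description gives a test that separates the two varieties. We determine how the number of components grows with $r$, and find two regimes. For $d\geq 2r$ this number is $\exp(r^{1+o(1)})$ when $n\to\infty$ and $n=o(\log r/\log\log r)$. It is $\exp(r^{2+o(1)})$ when $n/\log r\to\infty$ and $n=r^{o(1)}$. In the second regime, a general form on each of the components we construct has border rank at least $r^{2-o(1)}$. The same counts hold for the Gorenstein locus of the Hilbert scheme of points. The main tool is a Segre product with a fixed monomial, which lets us control all deformations of an apolar algebra at a small cost in length.
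\end{abstract}

\section{Introduction}\label{s:introduction}

The $r$-th secant variety $\sigma_r(\nu_d(\PP^n))$ is the closure of the set of complex forms of degree $d$ in $n+1$ variables that are sums of $r$ powers of linear forms. The least $r$ for which it contains a given form is the border rank of that form. Replacing the $r$ points of $\PP^n$ by a subscheme $Z$ of length $r$ gives the cactus variety
\[
\kappa_r(\nu_d(\PP^n))=\overline{\bigcup_{Z}\langle\nu_d(Z)\rangle},
\]
introduced in \cite{BB14}. Equations of $\sigma_r$ obtained from matrices of linear forms also vanish on $\kappa_r$; see \cite{Gal17} and \cite{Buc26}. A lower bound on border rank that goes beyond these methods must therefore deal with the other components of $\kappa_r$.

There are no other components for $r\leq13$, by \cite{CJN15}. Ga\l{}\k{a}zka, Ma\'ndziuk and Rupniewski \cite{GMR23} proved that $\kappa_{14}(\nu_d(\PP^n))$ has exactly two components when $n\geq6$ and $d\geq5$. They described the second one and turned the description into an algorithm that recognizes the secant variety inside the cactus variety. For Segre varieties, Dole\v{z}\'alek and Micha\l{}ek \cite{DM26} have since found explicit equations of $\sigma_r$ that do not vanish on $\kappa_r$.

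One would like to know what takes the place of this picture for large $r$. How many components have to be told apart from the secant variety, and how large is the border rank on them? The components come from those of the Gorenstein locus $\Gor_r(\PP^n)$ of the Hilbert scheme of points. Non-smoothable components have been found by counting parameters, following \cite{Iar72}, and by computing tangent spaces, as in \cite{IE78}, \cite{Jel19} and \cite{Sza23}. Forms of Murphy's law \cite{Vak06} for Hilbert schemes of points were proved in \cite{Erm12} and \cite{Jel20}. These works do not determine the order of growth of the number of components of cactus varieties.

We write $\irr X$ for the number of irreducible components of $X$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $r\to\infty$, and let $n=n(r)$ and $d=d(r)\geq 2r$.
\begin{enumerate}[label=(\roman*)]
\item If $n\to\infty$ and $n=o(\log r/\log\log r)$, then $\irr\kappa_r(\nu_d(\PP^n))=\exp(r^{1+o(1)})$.
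\item If $n/\log r\to\infty$ and $n=r^{o(1)}$, then $\irr\kappa_r(\nu_d(\PP^n))=\exp(r^{2+o(1)})$.
\end{enumerate}
In Part (ii) the condition $d\geq 2r$ can be weakened to $d/\log r\to\infty$. Both formulas also hold for $\irr\Gor_r(\PP^n)$.
\end{theorem}

Theorem \ref{t:main} follows at once from the next two results. The first also applies to a bounded number of variables and to forms of bounded degree.

\begin{theorem}[Lower bounds]\label{t:lower}
For every $0<\varepsilon<1$ there is a constant $c$ such that the following holds for all $r\geq c$.
\begin{enumerate}[label=(\roman*)]
\item If $n\geq c$ and $d\geq 2r$, then $\kappa_r(\nu_d(\PP^n))$ has at least $2^{r^{1-\varepsilon}}$ irreducible components.
\item Suppose that $n,d\geq c\log r$, or that $n\geq r^{\varepsilon}$ and $d\geq c$. Then $\kappa_r(\nu_d(\PP^n))$ has at least $2^{r^{2-\varepsilon}}$ irreducible components whose general member has border rank at least $r^{2-\varepsilon}$.
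\end{enumerate}
\end{theorem}

\begin{theorem}[Upper bounds]\label{t:upper}
There is an absolute constant $C$ such that for all $r\geq2$ and $n,d\geq1$
\[
\irr\kappa_r(\nu_d(\PP^n))\leq\irr\Gor_r(\PP^n)\leq
\exp\Big(Cn\cdot\min\big\{r^2,\ n!\,r\log(n!\,r)\big\}\Big).
\]
\end{theorem}

As in \cite{GMR23}, our forms are obtained by multiplying a form by a large power of a new variable. We then add powers of linear forms to adjust the length.

The construction has three steps. First we write down a fixed system of equations in $m\times m$ matrices whose solutions record almost $m^2$ independent binary choices. This uses Behrend's observation that a sphere contains no three-term progression \cite{Beh46}, in the manner of Ruzsa and Szemer\'edi \cite{RS78}. Next we express the equations as rank conditions on the catalecticants of a multihomogeneous form $f$. Finally we take a Segre product of $f$ with a monomial. Theorem \ref{t:rigidification} shows that every deformation of the resulting apolar algebra yields a deformation of $f$ with the same catalecticant ranks. The monomial plays the role of the frames of \cite{Jel20}, but it keeps the algebra Gorenstein and changes its length very little.

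\begin{remark}
We do not determine the exponent for $n$ between $\log r/\log\log r$ and $\log r$, or when $n$ is a positive power of $r$. We give no new equations of secant varieties. We also leave open whether border rank on $\kappa_r$ is bounded by a polynomial in $r$, uniformly in $n$ and $d$.
\end{remark}

Section \ref{s:apolarity} relates components of cactus varieties to deformations of algebras. Section \ref{s:algebraic} treats the matrix equations. In Section \ref{s:general} we prove Theorems \ref{t:rigidification} and \ref{t:upper}. In Section \ref{s:cactus} we construct the forms and prove Theorem \ref{t:lower}. Appendix \ref{s:appendix} contains a flat extension argument.

\section{Apolarity and finite schemes}\label{s:apolarity}

All fields contain $\CC$. For a vector space $V$, the ring $\Sym V^*$ acts on $\Sym V$ by differentiation, written $\theta\hook F$. We put $\Apolar(F)=\Sym V^*/\Ann(F)$. If $F$ is a non-zero form of degree $s$, this is a graded Gorenstein algebra with socle in degree $s$, and $\Ann(F)$ determines $F$ up to a scalar. The border rank of $F$ is denoted by $\brr(F)$. For a local algebra $A$, we write $\gr A$ for the associated graded algebra with respect to the maximal ideal.

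Throughout, $R=\kk[[t]]$ and $K=\kk((t))$ for a field $\kk$. The \emph{reduction} of an object over $R$ is its reduction modulo $t$. The rank of a matrix over $R$ is at least the rank of its reduction. The \emph{limit} of a subspace $W\subseteq V\otimes K$ is the reduction of the lattice $W\cap(V\otimes R)$. It has the same dimension as $W$.

\begin{proposition}[{\cite[Prop.~2.2 and 3.6]{BB14}}]\label{p:BB}
The variety $\kappa_r(\nu_d(\PP^n))$ is the closure of the union of the spans $\langle\nu_d(Z)\rangle$ with $[Z]\in\Gor_r(\PP^n)$. Every catalecticant of a form in $\kappa_r(\nu_d(\PP^n))$ has rank at most $r$.
\end{proposition}

\begin{lemma}\label{l:cactus_vs_hilb}
We have $\irr\kappa_r(\nu_d(\PP^n))\leq\irr\Gor_r(\PP^n)=\irr\Gor_r(\AA^n)$.
\end{lemma}
\begin{proof}
Over a dense open subset of a component of $\Gor_r(\PP^n)$, the spans form a projective bundle. The closure of its image is irreducible. It contains the span of every member of the component, because the span of a limit lies in the limit of the spans \cite[Prop.~5.29]{BJ17}. This gives the inequality. Every component is $\GL_{n+1}$-invariant, so it meets the open subset $\Gor_r(\AA^n)$. This gives the equality.
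\end{proof}

Let $T=\CC[x_0,\dots,x_n]$, with dual variables $\alpha_0,\dots,\alpha_n$, and let $\AA^n=\{\alpha_0\neq0\}$. A form $\Phi\in T_d$ defines a functional $\Lambda_\Phi$ on $\CC[\alpha_1,\dots,\alpha_n]_{\leq d}$: homogenize to degree $d$ and apply the result to $\Phi$.

\begin{definition}\label{d:represents}
Put $e=\lfloor d/2\rfloor-1$. A form $\Phi\in T_d$ \emph{represents} a subscheme $Z\subseteq\AA^n$ of length $r$ if
\begin{enumerate}[label=(\alph*)]
\item the polynomials of degree at most $e$ span $\cO(Z)$, and
\item $\Lambda_\Phi$ factors through a functional $\Lambda$ on $\cO(Z)$ for which the pairing $(\theta,\eta)\mapsto\Lambda(\theta\eta)$ is non-degenerate.
\end{enumerate}
In this case $[\Phi]\in\langle\nu_d(Z)\rangle\subseteq\kappa_r(\nu_d(\PP^n))$.
\end{definition}

\begin{proposition}\label{p:family}
Let $\cC$ be an irreducible component of the affine cone over $\kappa_r(\nu_d(\PP^n))$. There is an algebra $\mathfrak A$ over the function field $\CC(\cC)$ with the following property. Whenever $\Phi\in\cC$ represents a scheme $Z$ of length $r$, there are a field $\kk$, an embedding $\CC(\cC)\subseteq K=\kk((t))$ over $\CC$, and a finite free $R$-algebra $\cA$ such that
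\[
\cA/t\cA\simeq\cO(Z)\otimes\kk\qquad\text{and}\qquad\cA\otimes K\simeq\mathfrak A\otimes K.
\]
\end{proposition}

The proof is in Appendix \ref{s:appendix}.

\section{Algebraic results}\label{s:algebraic}

\subsection{A system of matrix equations}

Fix $L\geq3$. Consider square matrices $X,Y,Z,Q,D_0$ and $D_l,D_l^+,D_l^-$ for $1\leq l\leq L$. Write $\Delta(X)=\sum_{l=1}^L[D_l,[D_l,X]]$. A \emph{solution} is a tuple of such matrices satisfying
\begin{equation}\label{eq:system}
\begin{gathered}
{}[D_0,Z]=0,\qquad [D_0,D_l]=0,\qquad [D_l,D_l^+]=D_l^+,\qquad D_l=D_l^+D_l^-\qquad(1\leq l\leq L),\\
\Delta(X)=ZX,\qquad\Delta(Y)=ZY,\qquad XY=\Delta(Q)-4ZQ.
\end{gathered}
\end{equation}

Let $M\geq1$, $\Omega=\{0,\dots,M-1\}^L$ and $m=M^L$. For an integer $\rho$ put
\[
\cT=\{(x,y,z)\in\Omega^3\mid x+z=2y,\ |x-y|^2=\rho\},
\]
where $|\cdot|$ is the Euclidean norm. At least $(M^2/2)^L$ triples satisfy $x+z=2y$, and $|x-y|^2$ takes at most $LM^2$ values. We fix $\rho$ so that
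\begin{equation}\label{eq:triples}
\#\cT\geq\frac{M^{2L-2}}{2^LL}.
\end{equation}
A triple in $\cT$ is determined by any two of its entries.

\begin{definition}\label{d:pattern}
A solution of size $m$ has \emph{pattern} $P\subseteq\cT$ if there is a basis $(v_x)_{x\in\Omega}$ with $D_lv_x=x_lv_x$ for $1\leq l\leq L$, in which
\[
P=\{(x,y,z)\in\cT\mid X_{xy}\neq0\}.
\]
\end{definition}

Such a basis is unique up to scaling. Hence a solution has at most one pattern, and conjugate solutions have the same pattern.

For each $P\subseteq\cT$ we define a complex solution $\varrho_P$ with pattern $P$. Let $D_0$ be diagonal with distinct entries, and let $Z$ be the scalar $\rho$. Put
\[
D_lv_x=x_lv_x,\qquad D_l^+v_x=v_{x+e_l},\qquad D_l^-v_x=x_lv_{x-e_l},
\]
where $e_l$ is the $l$-th unit vector and $v_x=0$ for $x\notin\Omega$. Put $X_{xy}=1$ for $(x,y,z)\in P$ and $Y_{yz}=1$ for $(x,y,z)\in\cT\setminus P$. All other entries of $X$ and $Y$ are zero.

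The operator $\Delta$ multiplies the $(x,y)$ entry of a matrix by $|x-y|^2$. Moreover
\begin{equation}\label{eq:midpoint}
|x-y|^2=|y-z|^2=\rho\ \text{ and }\ |x-z|^2=4\rho\quad\Longrightarrow\quad x+z=2y.
\end{equation}
Hence $(XY)_{xz}=0$ whenever $|x-z|^2=4\rho$. So the last equation in \eqref{eq:system} can be solved for $Q$ entry by entry. The other equations are immediate.

\begin{lemma}\label{l:matrices}
Every solution over $R$ with reduction $\varrho_P$ has pattern $P$ over $K$.
\end{lemma}
\begin{proof}
After conjugating by a matrix congruent to $1$, we may assume that $D_0$ is diagonal. Then $Z$ and all $D_l$ are diagonal too.

The operator $D_l^+$ raises the eigenvalues of $D_l$ by one, and its image contains the image of $D_l$. So if $\lambda\neq0$ is an eigenvalue of $D_l$, then so is $\lambda-1$. It follows that all eigenvalues of $D_l$ are non-negative integers. Therefore $D_l$ equals its reduction.

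If $X_{xy}\neq0$, then $\Delta(X)=ZX$ gives $Z_{xx}=|x-y|^2$. This is an integer congruent to $\rho$ modulo $t$, so $Z_{xx}=|x-y|^2=\rho$. In the same way, $Y_{yz}\neq0$ implies $|y-z|^2=\rho$.

Now let $(x,y,z)\in\cT$ and suppose that $X_{xy}\neq0$. By \eqref{eq:midpoint} and the last equation of \eqref{eq:system},
\[
X_{xy}Y_{yz}=(XY)_{xz}=(4\rho-4Z_{xx})Q_{xz}=0.
\]
Thus $Y_{yz}=0$, and reducing modulo $t$ shows that $(x,y,z)\in P$. Conversely, $X_{xy}$ is a unit for $(x,y,z)\in P$.
\end{proof}

\subsection{Arrangements of subspaces}

We use the von Staudt construction with matrix coefficients; see \cite{vN60}. Let $B_1,B_2,B_3$ be three copies of $\kk^m$. For an $m\times m$ matrix $X$ and $i\neq j$, let $\Gamma_{ij}(X)\subseteq B_1\oplus B_2\oplus B_3$ consist of the vectors with $v$ in position $i$, $-Xv$ in position $j$, and zero in the remaining position. Then $\Gamma_{ij}(1)=\Gamma_{ji}(1)$. For distinct $i,j,k$, a direct calculation gives
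\begin{align*}
\Gamma_{ik}(YX)&=\big(\Gamma_{ij}(X)+\Gamma_{jk}(Y)\big)\cap(B_i+B_k),\\
\Gamma_{12}(X+Y)&=\Big(\big[(\Gamma_{12}(X)+B_3)\cap(\Gamma_{13}(Y)+B_2)\big]+\Gamma_{23}(1)\Big)\cap(B_1+B_2).
\end{align*}

Call $B_1,B_2,B_3,\Gamma_{12}(1),\Gamma_{13}(1)$, together with the graphs $\Gamma_{12}$ of the $3L+5$ unknown matrices, the \emph{basic} subspaces. The first formula produces $\Gamma_{23}(1)$ from them. It also converts $\Gamma_{12}(X)$ into $\Gamma_{13}(X)$ and $\Gamma_{32}(X)$. Hence the graph $\Gamma_{12}$ of any sum of products of the unknowns can be built from the basic subspaces by sums and intersections.

Rewrite \eqref{eq:system} without minus signs. We obtain a list $W_1,\dots,W_N$ of non-zero subspaces with these properties:
\begin{itemize}
\item it starts with the basic subspaces, and each later member is the sum or the intersection of two earlier ones;
\item it contains $B_1+B_2$, $B_1+B_3$, and the graphs $\Gamma_{12}$ of both sides of every equation.
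\end{itemize}
The number $N$ and the recipe for the list depend only on $L$.

A list of $N$ subspaces of a vector space $V$ has \emph{pattern} $P$ if it is the image, under a linear injection $B_1\oplus B_2\oplus B_3\to V$, of the list of a solution with pattern $P$. An isomorphism between the lists of two solutions preserves each $B_i$ as well as $\Gamma_{12}(1)$ and $\Gamma_{13}(1)$. It therefore acts by the same matrix on all $B_i$, and this matrix conjugates the solutions. So a list has at most one pattern.

\begin{lemma}\label{l:subspaces}
Let $W_1,\dots,W_N\subseteq V$ be an injective image of the list of $\varrho_P$. Let $W_i(t)\subseteq V\otimes K$ be subspaces whose limits contain $W_i$. Suppose that
\[
\dim(W_i(t)+W_j(t))\leq\dim(W_i+W_j)\qquad\text{for all }1\leq i\leq j\leq N.
\]
Then the list $W_1(t),\dots,W_N(t)$ has pattern $P$.
\end{lemma}
\begin{proof}
The limit of $W_i(t)+W_j(t)$ contains $W_i+W_j$. So all the inequalities are equalities, and $W_i$ is the limit of $W_i(t)$. These dimensions detect inclusions between members of the list. They also determine the dimensions of pairwise intersections. Consequently every relation $W_i\subseteq W_j$, $W_k=W_i+W_j$ or $W_k=W_i\cap W_j$ holds for the new list too.

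The lattices of $B_1(t),B_2(t),B_3(t)$ span a direct summand of $V\otimes R$ of rank $3m$. The lattices of the other basic subspaces are graphs of $R$-linear maps from the first lattice to the second or third, because their reductions are graphs. Lift the basis of $B_1$ to the first lattice. Transport it to the other two so that the deformations of $\Gamma_{12}(1)$ and $\Gamma_{13}(1)$ are again $\Gamma_{12}(1)$ and $\Gamma_{13}(1)$.

The new list is now the list of a tuple of matrices over $R$ with reduction $\varrho_P$. The graphs of the two sides of each equation still coincide, so this tuple is a solution. Lemma \ref{l:matrices} applies.
\end{proof}

\section{General results}\label{s:general}

\subsection{Segre products with a monomial}

Fix $q\geq1$. For $1\leq k\leq q$, fix a vector space $V_k$ of dimension at least $2$ and an integer $a_k\geq4$. Let $U_k$ and $U_k'$ be three-dimensional spaces with bases $(u_{ki})$ and $(u'_{ki})$. Put
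\[
E_k=V_k\otimes U_k\otimes U_k',\qquad E=\bigoplus_kE_k,\qquad\Sigma=\prod_k\Sigma_k\subseteq E,
\]
where $\Sigma_k\subseteq E_k$ is the cone of decomposable tensors. The ring $S^*=\Sym E^*$ is $\ZZ^q$-graded. We write $|\gamma|=\sum_k\gamma_k$ for $\gamma\in\ZZ^q$, and $e_k$ for the unit vectors.

Let $I_\Sigma$ be the ideal of $\Sigma$, and let $\cO=S^*/I_\Sigma$. Then $\cO_\gamma=S^\gamma V^*\otimes H_\gamma$, where
\[
S^\gamma V^*=\bigotimes_k\Sym^{\gamma_k}V_k^*,\qquad
H_\gamma=\bigotimes_k\big(\Sym^{\gamma_k}U_k^*\otimes\Sym^{\gamma_k}(U_k')^*\big).
\]
The forms of degree $\gamma$ in $\Sym E$ that are annihilated by $I_\Sigma$ make up the dual space $S^\gamma V\otimes H_\gamma^*$. Put $\delta=(3a_1,\dots,3a_q)$ and
\[
\mu=\bigotimes_k(u_{k1}u_{k2}u_{k3})^{a_k}\otimes(u'_{k1}u'_{k2}u'_{k3})^{a_k}\in H_\delta^*.
\]

For $f\in S^\delta V$, let $\rk_\gamma f$ be the rank of the catalecticant $S^\gamma V^*\to S^{\delta-\gamma}V$. Define $\rk_\gamma\mu'$ in the same way for $\mu'\in H_\delta^*$. The catalecticant of $f\otimes\mu'$ on $\cO_\gamma$ is the tensor product of these two maps. Hence
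\begin{equation}\label{eq:product}
\dim\Apolar(f\otimes\mu')_\gamma=\rk_\gamma f\cdot\rk_\gamma\mu'.
\end{equation}

\begin{definition}\label{d:admissible}
A form $f\in S^\delta V$ is \emph{admissible} if $\Ann(f)_\gamma=0$ for all $\gamma$ with $|\gamma|\leq4$, and for $\gamma=(a_k+2)e_k$, $1\leq k\leq q$.
\end{definition}

\begin{theorem}\label{t:rigidification}
Let $f$ be an admissible form over $\kk$, and let $\cA$ be a finite free $R$-algebra with reduction $\Apolar(f\otimes\mu)$. Then $\cA\otimes K$ is local with residue field $K$, and
\[
\gr(\cA\otimes K)\simeq\Apolar(f_t\otimes\mu_t)
\]
for some $f_t\in S^\delta V\otimes R$ and $\mu_t\in H_\delta^*\otimes R$ with reductions $f$ and $\mu$. Moreover $\rk_\gamma f_t=\rk_\gamma f$ for all $\gamma$, and $\Ann(f_t\otimes\mu_t)$ agrees with $I_\Sigma$ in total degrees at most $2$.
\end{theorem}

For the rest of this subsection let $I=\Ann(f\otimes\mu)$ and $A=S^*/I$. The annihilator of $\mu$ in $H=\bigoplus_\gamma H_\gamma$ is spanned by the monomials in which, for some $k$, a variable dual to $U_k$ or $U_k'$ has exponent greater than $a_k$. Since $a_k\geq4$ and $f$ is admissible, \eqref{eq:product} shows that $\cO\to A$ is bijective in total degrees at most $4$.

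\begin{lemma}\label{l:normal}
Every $S^*$-linear map $\varphi\colon I_\Sigma\to A$ of degree $\gamma$ with $|\gamma|\leq0$ is induced by a derivation of $S^*$ of degree $\gamma$.
\end{lemma}
\begin{proof}
The ideal of a Segre variety has a Gr\"obner basis of quadrics \cite[Ch.~14]{Stu96}, and hence so does $I_\Sigma$. By Schreyer's theorem \cite[Thm.~15.10]{Eis95}, the syzygies of these quadrics are generated in total degrees at most $4$. As $A$ and $\cO$ agree in those degrees, $\varphi$ lifts to a map $I_\Sigma\to\cO$.

It remains to see that every such map comes from a derivation. The ring $\cO$ is the tensor product of the rings $\cO(\Sigma_k)$, so it suffices to treat a single cone $\Sigma_k$. This is the classical rigidity of Segre cones (cf.\ \cite{Sch73}), and we recall the argument.

Let $\mathsf X=\PP V_k\times\PP U_k\times\PP U_k'$. We claim that $H^1(\cO_{\mathsf X}(j))=H^1(T_{\mathsf X}(j))=0$ for all $j\in\ZZ$. Each K\"unneth summand involves $H^1$ on one factor and $H^0$ on the other two. For $j\geq0$ the $H^1$ vanishes. For $j<0$, one of the other two factors carries $\cO(j)$, which has no sections. This proves the claim.

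It follows that the tangent sheaf of $\Sigma_k\setminus\{0\}$ has no first cohomology. So every section of the normal sheaf on $\Sigma_k\setminus\{0\}$ comes from a section of the trivial bundle with fibre $E_k$. Regular functions on $\Sigma_k\setminus\{0\}$ extend to $\Sigma_k$, which gives the required derivation. Finally, take its component of degree $\gamma$.
\end{proof}

\begin{lemma}\label{l:tangent}
Every $S^*$-linear map $\varphi\colon I\to A$ of degree $\gamma\neq0$ with $|\gamma|\leq0$ is induced by a derivation of $S^*$ of degree $\gamma$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:normal} we may assume that $\varphi(I_\Sigma)=0$. We show that then $\varphi=0$. Otherwise the image of $\varphi$ contains the socle $A_\delta$, so $\varphi(I_\beta)\neq0$ for $\beta=\delta-\gamma$. Some $\gamma_k$ is negative, and for this $k$ we have $\beta_k\geq3a_k+1$.

Take a monomial of $\cO_\beta$. Its $U_k$-part contains the $(a_k+1)$-st power of a variable, and so does its $U_k'$-part. Since $\beta_k\geq2(a_k+1)$, the monomial is a product of two monomials of $\cO$, the first containing the former power and the second containing the latter. Both factors annihilate $f\otimes\mu$. Hence $S^*_\beta\subseteq I_\Sigma+I^2$. But $\varphi$ vanishes on $I_\Sigma+I^2$, which is a contradiction.
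\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigidification}]
Lift $S^*\to A$ to a surjection $\pi\colon S^*\otimes R\to\cA$. In each of Steps 1--3 we make successive corrections, the $j$-th of which is trivial modulo $t^j$. They converge because $R$ is complete. Step 1 is a multigraded form of the argument with trivial negative tangents from \cite{Jel19}.

\medskip\noindent\textbf{Step 1: passing to a graded algebra.}
Choose a set $\cB$ of monomials that gives a basis of $A$. For every monomial $\theta$ write $\pi(\theta)=\sum_{b\in\cB}c_{\theta,b}\,\pi(b)$. Call the pair $(\theta,b)$ \emph{good} if $\deg b-\deg\theta$ lies in the monoid $\{0\}\cup\{\gamma\mid|\gamma|>0\}$, and \emph{bad} otherwise. We shall change $\pi$ so that all bad coefficients vanish. They vanish modulo $t$, because $I$ is $\ZZ^q$-graded.

Suppose that they are all divisible by $t^j$, where $j\geq1$. Define a linear map $\psi\colon S^*\to A$ on monomials by
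\[
\psi(\theta)=\sum_{(\theta,b)\text{ bad}}\big(t^{-j}c_{\theta,b}\bmod t\big)\,b.
\]
For a variable $\alpha$ we have $c_{\alpha\theta,b}=\sum_{b'}c_{\theta,b'}c_{\alpha b',b}$. If $(\alpha\theta,b)$ is bad, every term has a bad factor. Dividing by $t^j$ and reducing gives
\[
\psi(\alpha\theta)=\alpha\psi(\theta)+\psi(\alpha\bar\theta),
\]
where $\bar\theta$ is the combination of elements of $\cB$ congruent to $\theta$ modulo $I$. By linearity this holds for all $\theta\in S^*$. Thus $\psi|_I$ is $S^*$-linear.

Lemma \ref{l:tangent} applies to each homogeneous component of $\psi|_I$, so $\psi|_I$ is induced by a derivation $\xi$. Precompose $\pi$ with the substitution $\alpha\mapsto\alpha-t^j\xi(\alpha)$. For $\theta\in I$ this changes $\pi(\theta)$ by $-t^j\psi(\theta)$ modulo $t^{j+1}$. The basis $\pi(\cB)$ changes by multiples of $t^j$. This does not affect the coordinates of $\pi(\theta)$ modulo $t^{j+1}$, since $\pi(\theta)\in t\cA$. The new map $\psi$ therefore vanishes on $I$. It also vanishes on $\cB$, so it is zero. Hence all bad coefficients are now divisible by $t^{j+1}$.

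In the limit all bad coefficients vanish. Let $\mathfrak m\subseteq\cA$ be the ideal generated by the images of the variables. Then $\mathfrak m^i$ is spanned by the elements of $\cB$ of total degree at least $i$. So $\cA\otimes K$ is local with residue field $K$. Moreover, $\gr_{\mathfrak m}\cA$ is a free $\ZZ^q$-graded quotient of $S^*\otimes R$ with reduction $A$. We replace $\cA$ by this algebra.

\medskip\noindent\textbf{Step 2: the equations of $\Sigma$.}
Suppose that $\pi(I_\Sigma)\subseteq t^j\cA$, where $j\geq1$. The reduction of $t^{-j}\pi$ is an $S^*$-linear map $I_\Sigma\to A$ of degree $0$. By Lemma \ref{l:normal} it is induced by a derivation $\xi$ of degree $0$. After the graded substitution $\alpha\mapsto\alpha-t^j\xi(\alpha)$, we have $\pi(I_\Sigma)\subseteq t^{j+1}\cA$. In the limit, $\cA$ is a graded quotient of $\cO\otimes R$.

\medskip\noindent\textbf{Step 3: the equations of $\mu$.}
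Fix $k$ and write $a=a_k$. For $i\geq0$ abbreviate $H_{ie_k}$ to $H_i$, and let $\overline H_i$ be its quotient by the annihilator of $\mu$. Let $\mathfrak n_k\subseteq H_{a+1}$ be that annihilator in degree $(a+1)e_k$. By admissibility,
\[
A_{ie_k}=\Sym^iV_k^*\otimes\overline H_i\qquad\text{for }i\leq a+2.
\]
We claim that every $\omega\in\mathfrak n_k$ has a lift $\omega_t\in H_{a+1}\otimes R$ with $\pi(\Sym^{a+1}V_k^*\otimes\omega_t)=0$.

Suppose that a lift $\omega_t$ has this property modulo $t^j$. Let $\psi(\theta)\in\Sym^{a+1}V_k^*\otimes\overline H_{a+1}$ be the reduction of $t^{-j}\pi(\theta\otimes\omega_t)$. For $v,v'\in V_k^*$, $\eta\in\Sym^aV_k^*$ and $\zeta\in H_1$ we have
\[
(v\otimes\zeta)\,\psi(v'\eta)=(v'\otimes\zeta)\,\psi(v\eta)\qquad\text{in }A_{(a+2)e_k}.
\]
As $a+1<3a$, no non-zero element of $\overline H_{a+1}$ is killed by all of $H_1$. Therefore
\[
v\,\psi(v'\eta)=v'\psi(v\eta)\qquad\text{in }\Sym^{a+2}V_k^*\otimes\overline H_{a+1}.
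\]
So the rational function $\psi(\theta)/\theta$, with values in $\overline H_{a+1}$, is the same for all monomials $\theta$. Its denominator divides powers of two different variables, so it is a constant $\bar c\in\overline H_{a+1}$. Choose a lift $c\in H_{a+1}$ of $\bar c$. Then $\omega_t-t^jc$ has the required property modulo $t^{j+1}$. This proves the claim.

\medskip\noindent\textbf{Step 4: conclusion.}
Let $F_t\in S^\delta V\otimes H_\delta^*\otimes R$ be a generator of $\Hom_R(\cA_\delta,R)$ with reduction $f\otimes\mu$. The algebra $\Apolar(F_t)$ is a quotient of $\cA\otimes K$. In each degree its dimension is at least that of $A$. Hence $\Apolar(F_t)=\cA\otimes K$.

The spaces $\mathfrak n_k$ generate an ideal of $H$ that has codimension one in degree $\delta$. The lifts from Step 3 therefore generate an ideal of $H\otimes K$ of codimension at most one in degree $\delta$. The form $F_t$ vanishes on the tensor product of $S^\delta V^*$ with the degree $\delta$ part of this ideal. So $F_t=f_t\otimes\mu_t$. We can scale the factors so that they are defined over $R$ and reduce to $f$ and $\mu$.

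By \eqref{eq:product}, we have $\rk_\gamma f_t\cdot\rk_\gamma\mu_t=\rk_\gamma f\cdot\rk_\gamma\mu$. For $0\leq\gamma\leq\delta$, each factor on the left is at least the corresponding positive factor on the right. Hence $\rk_\gamma f_t=\rk_\gamma f$. For other $\gamma$ both ranks are zero. The last assertion holds because $\cA\otimes K$ is a quotient of $\cO\otimes K$ with the Hilbert function of $A$.
\end{proof}

\subsection{Upper bounds}

We use two known inequalities. The first is B\'ezout's inequality in the form of \cite[Prop.~2.3]{HS80}. On an irreducible affine variety of dimension $i$ and degree $j$, polynomials of degree at most $w$ cut out at most $jw^i$ irreducible components. The second is due to Lech \cite{Lec60}. In a regular local ring of dimension $n$, the multiplicity of an ideal of finite colength is at most $n!$ times its colength.

\begin{proof}[Proof of Theorem \ref{t:upper}]
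By Lemma \ref{l:cactus_vs_hilb} it suffices to bound $\irr\Gor_r(\AA^n)$. A \emph{staircase} is a set of monomials closed under taking divisors. The ring of any finite subscheme of $\AA^n$ has a staircase as a basis. There are at most $2^{nw}$ staircases of size $w$. Indeed, we can explore a staircase starting from $1$ and record, for each of its monomials, which of the $n$ multiples by a variable belong to it.

The open subset of the Hilbert scheme on which a given staircase of size $r$ is a basis is defined by equations of degree at most $2$ in the entries of $n$ matrices of size $r\times r$. Hence $\irr\Gor_r(\AA^n)\leq2^{nr}2^{nr^2}$. This is the first bound.

For the second, let $Z\subseteq\AA^n$ be Gorenstein of length $r$. At each point of $Z$, choose a minimal reduction of its ideal. It has $n$ generators, and its colength is the multiplicity of the ideal. By Lech's inequality, $Z$ lies in a locally complete intersection $Z'$ of length $w\leq n!\,r$. In particular $Z'$ is smoothable. A dual socle generator of $\cO(Z)$ gives a functional $\Lambda$ on $\cO(Z')$. The pairing $\Lambda(\theta\eta)$ has rank $r$, and its radical is the ideal of $Z$. Conversely, in a family of pairs $(Z',\Lambda)$ for which this pairing has constant rank $r$, the radicals define a flat family of Gorenstein schemes of length $r$. So it suffices to cover the pairs with $Z'$ smoothable and rank $r$ by few irreducible families.

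Fix $w$ and a staircase $\cB$ of size $w$. Let $\mathcal Y$ be the variety of pairs $(Z',\Lambda)$, where $Z'$ is smoothable and has basis $\cB$. As coordinates we use the entries of the multiplication matrices and the values of $\Lambda$ on $\cB$. By Cramer's rule, $\mathcal Y$ is the closure of the image of a rational map of degree at most $w^2$ in $(n+1)w$ variables. These variables are the coordinates of $w$ points and the values of $\Lambda$. So $\mathcal Y$ is irreducible, of dimension at most $(n+1)w$ and degree at most $w^{2(n+1)w}$.

The minors of the matrix $(\Lambda(bb'))_{b,b'\in\cB}$ have degree at most $2w^2$ in the coordinates. The locus of rank at most $r$ thus has at most $(2w^4)^{(n+1)w}$ components, and so does its open subset of rank exactly $r$. Altogether
\[
\irr\Gor_r(\AA^n)\leq\sum_{w\leq n!\,r}2^{nw}(2w^4)^{(n+1)w},
\]
which gives the second bound.
\end{proof}

\section{The $r$-th cactus variety of the $d$-th Veronese embedding of $\PP^n$}\label{s:cactus}

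\subsection{Forms with a prescribed pattern}

Fix $L\geq3$, and let $N$ be as in Section \ref{s:algebraic}. Let $\cJ$ be the family of subsets of $\{1,\dots,N\}$ with one or two elements. Choose $p\geq2$ and a multiple $g\geq12$ of $3$. We apply Section \ref{s:general} with $q=2+\#\cJ$ factors:
\begin{itemize}
\item two spaces $V_1,V_2$ of dimension $p$, with $\delta_1=\delta_2=g$;
\item a copy $V_J$ of $\CC^2$ for each $J\in\cJ$, with $a_J=7$ and $\delta_J=21$.
\end{itemize}
The number $q$ depends only on $L$. Put
\[
h=\binom{p+g-1}{g},\qquad n_0=\dim E=18(p+q-2),\qquad s=|\delta|=2g+21(q-2).
\]
Take $M=\lfloor(h/3)^{1/L}\rfloor$, so that $3m\leq h$. By \eqref{eq:triples}, there is $c_L>0$ depending only on $L$ such that
\begin{equation}\label{eq:tau}
\#\cT\geq c_L\,h^{2-2/L}.
\end{equation}

Let $P\subseteq\cT$. Embed the list $W_1,\dots,W_N$ of $\varrho_P$ in $\Sym^gV_1$. We regard elements of $\Sym^gV_1\otimes\Sym^gV_2$ as matrices whose columns lie in $\Sym^gV_1$. For $1\leq i\leq N$ choose such a matrix $G_i$ with column space $W_i$. Let $G_0$ be a general matrix. Fix pairwise non-proportional vectors $\ell_1,\dots,\ell_{10}\in\CC^2$, and for $0\leq i\leq N$ put
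\[
\chi_{i,J}=\begin{cases}\ell_1^{21}+\dots+\ell_5^{21}&\text{if }i\notin J,\\ \ell_6^{21}+\dots+\ell_{10}^{21}&\text{if }i\in J.\end{cases}
\]
Define
\begin{equation}\label{eq:form}
f_P=\sum_{i=0}^NG_i\otimes\bigotimes_{J\in\cJ}\chi_{i,J}
=\sum_{\mathbf b\in\{1,\dots,10\}^{\cJ}}G_{\mathbf b}\otimes\bigotimes_{J\in\cJ}\ell_{b_J}^{21},
\qquad F_P=f_P\otimes\mu.
\end{equation}
Since $\cJ$ contains the singletons, each $\mathbf b$ arises from at most one $i$. Let $\mathbf b(i)$ have entry $6$ at the sets $J$ that contain $i$, and entry $1$ elsewhere. Then $G_{\mathbf b(i)}=G_i$. We shall repeatedly use that $\ell_1^j,\dots,\ell_{10}^j$ are linearly independent for $j\geq9$.

\begin{lemma}\label{l:forms}
The form $f_P$ is admissible, $\brr(F_P)\geq h^2/n_0$, and
\[
\dim\Apolar(F_P)\leq\lambda:=22^{6q}(g+1)^{10}\,h\cdot\min\{h,2^g\}.
\]
\end{lemma}
\begin{proof}
Put $j=g/3+2$, so that $4\leq j\leq g/2$. A general $G_0$ has no annihilator of bidegree $(j,j)$, and hence none of smaller bidegree. To see this, choose points $(v_i,w_i)$ such that the tensors $v_i^j\otimes w_i^j$ form a basis. Then the tensors $v_i^{g-j}\otimes w_i^{g-j}$ are independent, so $\sum_iv_i^g\otimes w_i^g$ has the required property.

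Suppose that $\theta\in S^\gamma V^*$ annihilates $f_P$, where $\gamma_1,\gamma_2\leq j$ and all $\gamma_J\leq4$. For every $\mathbf b\in\{1,\dots,5\}^\cJ$, the form obtained by evaluating $\theta$ at the points $\ell_{b_J}$ annihilates $G_0$. It is therefore zero. A binary form of degree at most $4$ that vanishes at five points is zero, so $\theta=0$.

Similarly, an element of $\Sym^iV_J^*$ with $i\leq10$ annihilates $f_P$ if and only if it vanishes at $\ell_1,\dots,\ell_{10}$. For $i=9=a_J+2$ this forces it to be zero. Thus $f_P$ is admissible.

As $G_0$ varies, the forms $F_P$ fill an affine space of dimension $h^2$ in $\Sym^sE$. The forms of border rank at most $w$ in $\Sym^sE$ make up a variety of dimension at most $wn_0$. This gives the bound on border rank for general $G_0$.

Finally, put $h_i=\dim\Sym^iV_1$. For $0\leq i\leq g$ we have $h_ih_{g-i}\leq h\min\{h,2^g\}$, because a monomial of degree $g$ has at most $2^g$ divisors. Hence
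\[
\rk_\gamma f_P\leq\big(\dim S^\gamma V\cdot\dim S^{\delta-\gamma}V\big)^{1/2}\leq22^q\,h\min\{h,2^g\}.
\]
Also $\rk_\gamma\mu\leq\prod_k(\gamma_k+1)^4\leq22^{4q}(g+1)^8$. At most $22^q(g+1)^2$ degrees $\gamma$ occur. Now sum \eqref{eq:product} over $\gamma$.
\end{proof}

\begin{definition}\label{d:pattern_form}
A form $f\in S^\delta V$ over an algebraically closed field has \emph{pattern} $P$ if the following two conditions hold.
\begin{enumerate}[label=(\alph*)]
\item For each $J$, the space $\Ann(f)_{10e_J}$ is spanned by one binary form, and this form has ten distinct roots.
\item For some numberings $\ell_{J,1},\dots,\ell_{J,10}$ of these roots, the resulting expansion
\[
f=\sum_{\mathbf b}G_{\mathbf b}\otimes\bigotimes_J\ell_{J,b_J}^{21}
\]
is such that the column spaces of $G_{\mathbf b(1)},\dots,G_{\mathbf b(N)}$ form a list with pattern $P$.
\end{enumerate}
\end{definition}

The expansion in (b) exists because the forms of degree $21$ annihilated by the binary form in (a) are spanned by the powers $\ell_{J,i}^{21}$. Its coefficients are unique up to scalars. So a form has at most $(10!)^q$ patterns. Forms in the same orbit of $\prod_k\GL(V_k)$ have the same patterns.

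\begin{lemma}\label{l:pattern_persists}
Let $f_t\in S^\delta V\otimes R$ have reduction $f_P$, and suppose that $\rk_\gamma f_t=\rk_\gamma f_P$ for all $\gamma$. Then $f_t$ has pattern $P$ over every algebraically closed extension of $K$.
\end{lemma}
\begin{proof}
By the proof of Lemma \ref{l:forms}, the space $\Ann(f_P)_{10e_J}$ is spanned by the form with roots $\ell_1,\dots,\ell_{10}$. Hence $\Ann(f_t)_{10e_J}$ is spanned by a lift of that form. By Hensel's lemma its roots are lifts $\ell_{J,i}(t)$ of the $\ell_i$. Their $21$-st powers span a direct summand of $\Sym^{21}V_J\otimes R$. So the coefficients $G_{\mathbf b}(t)$ of $f_t$ are defined over $R$ and reduce to the coefficients in \eqref{eq:form}. Let $W_{\mathbf b}(t)$ be the column space of $G_{\mathbf b}(t)$ over $K$.

Take $\gamma=ge_1+9e_J$. In the basis of $\Sym^9V_J^*\otimes K$ dual to evaluation at the ten roots, the catalecticant of $f_t$ splits into ten blocks. This gives
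\[
\rk_\gamma f_t=\sum_{j=1}^{10}\dim\sum_{\mathbf b:\,b_J=j}W_{\mathbf b}(t).
\]
The same formula holds for $f_P$. Each of the ten terms is at least its value for $f_P$, and the totals agree. So each term equals its value for $f_P$.

For $j=6$ that value is $\dim\sum_{i\in J}W_i$. Put $W_i(t)=W_{\mathbf b(i)}(t)$. Then
\[
\dim\sum_{i\in J}W_i(t)\leq\dim\sum_{i\in J}W_i\qquad\text{for all }J\in\cJ.
\]
The limit of $W_i(t)$ contains $W_i$, so Lemma \ref{l:subspaces} completes the proof.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proposition}\label{p:count}
Let $e=\lfloor d/2\rfloor-1$. Suppose that $r\geq\lambda$, $n\geq n_0$, $e\geq s$ and $\binom{n+e}{n}\geq r$. Then $\kappa_r(\nu_d(\PP^n))$ has at least
\[
\frac{2^{\#\cT}}{q!\,(6\cdot10!)^q}
\]
irreducible components whose general member has border rank at least $h^2/n_0-r$.
\end{proposition}
\begin{proof}
Embed $E$ in $\AA^n=\langle x_1,\dots,x_n\rangle$. Let $Z_P$ be the union of $\Spec\Apolar(F_P)$, supported at the origin, with enough general points $z_j$ to reach length $r$. The polynomials of degree at most $e$ span $\Apolar(F_P)$. As $\binom{n+e}{n}\geq r$, each added general point imposes a new condition on them. So they span $\cO(Z_P)$. The form
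\[
\Phi_P=\frac{x_0^{d-s}}{(d-s)!}\,F_P+\sum_j\frac{(x_0+z_j)^d}{d!}
\]
satisfies $\Lambda_{\Phi_P}(\theta)=(\theta\hook F_P)(0)+\sum_j\theta(z_j)$. Hence it represents $Z_P$.

The form $F_P$ is a derivative of $x_0^{d-s}F_P$ up to a scalar. Therefore
\[
\brr(\Phi_P)\geq\brr(F_P)-r\geq h^2/n_0-r.
\]
The same bound holds for a general member of any component through $\Phi_P$. It remains to show that a component $\cC$ of the affine cone contains at most $q!\,(6\cdot10!)^q$ of the forms $\Phi_P$.

Let $\mathfrak A$ be the algebra of Proposition \ref{p:family}, and let $\Phi_P\in\cC$. We obtain a field $K=K_P$ containing $\CC(\cC)$, and a deformation $\cA$ of $\cO(Z_P)$ with general fibre $\mathfrak A\otimes K_P$. By Hensel's lemma, $\cA$ is the product of a deformation of $\Apolar(F_P)$ and copies of $R$.

Choose an algebraically closed extension $\KK$ of $\CC(\cC)$ that contains all the finitely many fields $K_P$. By Theorem \ref{t:rigidification}, the algebra $\mathfrak A\otimes\KK$ has exactly one non-reduced local factor $\mathfrak A_0$. Together with Lemma \ref{l:pattern_persists}, that theorem gives
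\[
\gr\mathfrak A_0\simeq\Apolar\big(f^{(P)}\otimes\mu^{(P)}\big)\qquad\text{for every }P\text{ with }\Phi_P\in\cC.
\]
Here $f^{(P)}$ has pattern $P$, and the annihilator agrees with $I_\Sigma$ in total degrees at most $2$. Since $I_\Sigma$ is generated by quadrics, all the forms $f^{(P)}\otimes\mu^{(P)}$ lie in one orbit of the group of linear automorphisms of $\Sigma$ over $\KK$.

The components of the singular locus of $\Sigma$ are the sets on which one of the $q$ coordinates is zero. So a linear automorphism permutes the cones $\Sigma_k$. An automorphism of a product of three projective spaces is a product of projectivities followed by a permutation of the factors. Hence the image of
\[
\prod_k\big(\GL(V_k)\times\GL(U_k)\times\GL(U_k')\big)
\]
has index at most $q!\,6^q$ in the linear automorphism group of $\Sigma$. The forms $f^{(P)}$ therefore lie in at most $q!\,6^q$ orbits of $\prod_k\GL(V_k)$. Each orbit accounts for at most $(10!)^q$ patterns.
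\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Put $\eta=\varepsilon/10$ and fix $L\geq1/\eta$. Implicit constants below depend only on $\varepsilon$. We use three sequences of pairs $(p,g)$, always with $g\geq12$ a multiple of $3$.
\begin{enumerate}[label=(\Roman*)]
\item Fix $p\geq1+20/\eta$ and let $g\to\infty$. Then $g^{10}=O(h^{\eta/2})$, so eventually $\lambda\leq h^{2+\eta}$.
\item Let $p=2^{\lceil2/\eta\rceil}g$ and $g\to\infty$. Then $h\geq(p/g)^g\geq2^{2g/\eta}$, so eventually $\lambda\leq h^{1+\eta}$.
\item Fix $g\geq1/\eta$ and let $p\to\infty$. Then $\lambda=O(h)$, so eventually $\lambda\leq h^{1+\eta}$.
\end{enumerate}
In each sequence $h$ tends to infinity, and the ratios of its consecutive values are bounded. So for large $r$ we can choose $(p,g)$ with $\lambda\leq r$, and with $h$ of order $r^{1/(2+\eta)}$ in case (I) and of order $r^{1/(1+\eta)}$ in cases (II) and (III).

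We check the remaining hypotheses of Proposition \ref{p:count}, taking $c$ large.
\begin{enumerate}[label=(\Roman*)]
\item Let $n\geq c$ and $d\geq2r$. Here $n_0$ is constant and $e\geq r-1\geq s$. Also $\binom{n+e}{n}\geq e+1\geq r$.
\item Let $n,d\geq c\log r$. Here $n_0$ and $s$ are $O(\log r)$, and $\binom{n+e}{n}\geq2^{\min\{n,e\}}\geq r$.
\item Let $n\geq r^\varepsilon$ and $d\geq c$. Here $s$ is constant and $n_0=O(h^{1/g})=O(r^\eta)$. Also $\binom{n+e}{n}\geq r$, once $e\geq2/\varepsilon$ and $r$ is large.
\end{enumerate}

In case (I), inequality \eqref{eq:tau} gives $\#\cT\geq r^{1-2\eta}$ for large $r$. This proves Part (i). In cases (II) and (III) it gives $\#\cT\geq r^{2-5\eta}$. In these cases we also have $h^2/n_0-r\geq r^{2-4\eta}$ for large $r$. This proves Part (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The lower bounds follow from Theorem \ref{t:lower}, since $\varepsilon$ is arbitrary. In Part (i) we have $n!=r^{o(1)}$, and in Part (ii) we have $n=r^{o(1)}$. The upper bounds therefore follow from Theorem \ref{t:upper}, which also gives the statement about $\Gor_r(\PP^n)$.
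\end{proof}

\appendix
\section{Construction of the family of algebras}\label{s:appendix}

The following is the flat extension argument of \cite{CF96}, carried out over a discrete valuation ring.

\begin{proof}[Proof of Proposition \ref{p:family}]
Let $\Phi\in\cC$ represent $Z$. Choose a discrete valuation ring of $\CC(\cC)$ that dominates the local ring of $\cC$ at $\Phi$. Its completion has the form $R=\kk[[t]]$ with $\kk\supseteq\CC$. The generic point of $\cC$ becomes a form $\Phi_t\in T_d\otimes R$ with reduction $\Phi$.

On $R[\alpha_1,\dots,\alpha_n]_{\leq e+1}$ consider the pairing $\langle\theta,\eta\rangle=\Lambda_{\Phi_t}(\theta\eta)$. It is defined because $d\geq2e+2$. Its matrix is a submatrix of a catalecticant, so its rank is at most $r$ by Proposition \ref{p:BB}. Let $\cA$ be the quotient by the radical of the pairing. It is a free module of rank at most $r$.

Choose $r$ polynomials of degree at most $e$ that form a basis of $\cO(Z)$. Their Gram matrix is invertible modulo $t$, and hence invertible over $R$. So they form a basis of $\cA$.

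For $\deg\theta\leq e$ put $X_i[\theta]=[\alpha_i\theta]$. If $\eta$ also has degree at most $e$, then $\langle\alpha_i\theta,\eta\rangle=\langle\theta,\alpha_i\eta\rangle$. Thus $X_i$ is a well-defined self-adjoint operator on $\cA$. The identity
\[
\langle X_iX_j[\theta],[\eta]\rangle=\Lambda_{\Phi_t}(\alpha_i\alpha_j\theta\eta)
\]
shows that these operators commute. They make $\cA$ a cyclic module over $R[\alpha_1,\dots,\alpha_n]$, generated by $[1]$, and hence an algebra. Modulo $t$ the operators $X_i$ are the multiplication operators of $\cO(Z)$. So $\cA/t\cA\simeq\cO(Z)\otimes\kk$.

Over $K$, the pairing, its radical and the operators $X_i$ are obtained by base change from those attached to the generic point of $\cC$. The latter define an algebra $\mathfrak A$ over $\CC(\cC)$ that does not depend on $\Phi$, and $\cA\otimes K\simeq\mathfrak A\otimes K$.
\end{proof}

\end{document}
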